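\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sf,bf,small,raggedright]{titlesec}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\Bd}{\mathcal{B}^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Mean estimation in general norms by a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lugosi and Mendelson showed that a median-of-means procedure estimates the mean of a random vector with sub-Gaussian confidence, in any norm, as soon as the covariance exists. We give a short, self-contained proof of their theorem, based on convexity, Markov's inequality and a union bound over pairs of sets of blocks. It needs no net, no contraction principle and no concentration inequality.
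\end{abstract}

\section{Introduction}

This note gives an elementary proof of the main theorem of Lugosi and Mendelson \cite{LM19}. Fix a norm $\|\cdot\|$ on $\R^d$, and let $X_1,\ldots,X_N$ be independent copies of a random vector $X$ with mean $\mu$ and finite covariance. Nothing else is known about the law of $X$. Their theorem addresses the following problem.

\begin{tcolorbox}
For a prescribed $\delta\in(0,1)$, use the sample to produce a point whose distance to $\mu$, in the norm $\|\cdot\|$, is small outside an event of probability $\delta$.
\end{tcolorbox}

Let $\Bd$ be the unit ball of the dual norm, let $G$ be a centred Gaussian vector with the covariance of $X$, and put
\[
Y_N=\frac{1}{\sqrt N}\sum_{i=1}^N\eps_i(X_i-\mu),
\qquad
R=\sup_{x^*\in\Bd}\left(\E\,(x^*(X-\mu))^2\right)^{1/2},
\]
where the $\eps_i$ are independent uniform signs, independent of the sample. The accuracies reached in \cite{LM19} are those with
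\begin{equation}\label{eq:LM}
\epsilon\ \ge\ \frac{c}{\sqrt N}\max\left\{\E\|Y_N\|,\ \ \E\|G\|+R\sqrt{\log(2/\delta)}\right\},
\end{equation}
for an absolute constant $c$. The point of this bound is that $\sqrt{\log(2/\delta)}$ multiplies only the one-dimensional quantity $R$, however heavy the tails of $X$ may be.

We use the sets introduced in \cite{LM19}, and we keep that paper's convention that $\log(2/\delta)$ is an integer dividing $N$. Rounding is dealt with in Remark~\ref{rem:round}.

\begin{tcolorbox}
\begin{itemize}
\item Put $n=\log(2/\delta)$ and $m=N/n$. Cut the sample into $n$ blocks of size $m$, and call the block averages $Z_1,\ldots,Z_n$.
\item For $\epsilon\ge0$, let $\Sl(\epsilon)$ consist of those $y\in\R^d$ such that, for every extreme point $x^*$ of $\Bd$,
\[
|x^*(Z_j)-x^*(y)|\le\epsilon\quad\text{for more than $n/2$ indices $j$.}
\]
\end{itemize}
\end{tcolorbox}

We prove the theorem in the following form, in which $\E\|G\|$ does not appear.

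\begin{theorem}\label{thm:main}
Let $c_0=1.2\cdot10^5$ and
\[
r=\frac{c_0}{\sqrt N}\left(\E\|Y_N\|+R\sqrt{\log(2/\delta)}\right).
\]
With probability at least $1-\delta/2$, simultaneously for all $\epsilon\ge r$, the set $\Sl(\epsilon)$ contains $\mu$, and
\[
\|y-\mu\|\le\epsilon+r\qquad\text{for every }y\in\Sl(\epsilon).
\]
\end{theorem}

Two estimators are considered in \cite{LM19}. The first is given a target accuracy $\epsilon$ and selects a point $\wh\mu_N(\epsilon,\delta)$ of $\Sl(\epsilon)$. We let it be any point of the subset $\Sl(\epsilon/2)$; Remark~\ref{rem:two} explains the factor $2$.

The second estimator needs no target. The sets $\Sl(\epsilon)$ are closed and increase with $\epsilon$. They lie in the ball of radius $\epsilon+\max_j\|Z_j\|$, and they contain $0$ once $\epsilon$ is large. Hence, with $\epsilon_0=\inf\{\epsilon:\Sl(\epsilon)\ne\emptyset\}$, compactness provides a point $\wt\mu_N\in\bigcap_{\epsilon>\epsilon_0}\Sl(\epsilon)$. On the event of Theorem~\ref{thm:main} we have $\epsilon_0\le r$, and letting $\epsilon$ decrease to $r$ gives $\|\wt\mu_N-\mu\|\le2r$.

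When $c=4c_0$, condition \eqref{eq:LM} implies $\epsilon\ge2r$. We therefore recover both Theorem~1 and Corollary~1 of \cite{LM19}.

\begin{corollary}\label{cor:LM}
Let $\epsilon$ satisfy \eqref{eq:LM} with $c=4c_0$. With probability at least $1-\delta/2$, the sets $\Sl(\epsilon/2)\subset\Sl(\epsilon)$ are nonempty, and
\[
\|\wh\mu_N(\epsilon,\delta)-\mu\|\le\epsilon,
\qquad
\|\wt\mu_N-\mu\|\le\epsilon.
\]
\end{corollary}

\begin{remark}\label{rem:two}
The June 2018 version of \cite{LM19} states the error bound $\epsilon$ for an arbitrary point of $\Sl(\epsilon)$, whereas its proof gives $2\epsilon$. This is a harmless slip of normalization, but the literal statement cannot hold. Take $d=1$, $n$ odd and $X$ Gaussian, and let $M$ be the median of the $Z_j$. If $\epsilon\ge\max_jZ_j-\min_jZ_j$, an event whose probability tends to $1$ as $\epsilon\to\infty$, then both $M-\epsilon$ and $M+\epsilon$ belong to $\Sl(\epsilon)$. One of them is at distance $\epsilon+|M-\mu|$ from $\mu$. For an arbitrary point of $\Sl(\epsilon)$, Theorem~\ref{thm:main} gives the bound $3\epsilon/2$ in the setting of Corollary~\ref{cor:LM}, and increasing $c$ replaces $3/2$ by any factor larger than $1$.
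\end{remark}

The difficulty in Theorem~\ref{thm:main} is that infinitely many functionals $x^*$ have to be controlled at once. We show that if any of them is large on many blocks, then one of at most $3^n$ events occurs. These events do not involve $x^*$, and each is a conjunction of conditionally independent, unlikely conditions. This is done in Section~\ref{sec:uniform}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:norm}.

\subsection*{Related work}

The proof in \cite{LM19} builds a net by Sudakov's inequality and treats its points by a binomial estimate. It then controls the oscillations around the net with tools from empirical process theory.

The simplest earlier proof that we know of applies those tools directly, without a net. One replaces the indicator of a bad block by a Lipschitz function, bounds its mean by Chebyshev's inequality, and applies the bounded differences inequality to the supremum. The expected supremum is then handled by symmetrization, the Ledoux--Talagrand contraction principle and a second symmetrization. See Lecu\'e and Lerasle \cite{LL20} and Lerasle \cite[Section 3.4]{Ler19}. Bounds for general norms without the term $\E\|G\|$ were given by Minsker \cite{Min18} and by Depersin and Lecu\'e \cite{DL21}. Thus the rate in Theorem~\ref{thm:main} is known, and our contribution is the proof. It replaces the whole chain above by a telescoping sum and the choice of a maximal set, at the price of a large numerical constant. Random signs enter only at the very end, to express the result in terms of $Y_N$.

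The argument borrows several ideas. The union bound over small subsamples is the sample compression argument of Littlestone and Warmuth \cite{LW86}. The size of the subsample is bounded as in Novikoff's analysis of the perceptron \cite{Nov62}, and these two ideas were combined for Euclidean classification by, among others, Graepel, Herbrich and Williamson \cite{GHW00}. Potentials that average a norm over a random walk are familiar in online learning; see Rakhlin, Shamir and Sridharan \cite{RSS12}. Averaging over the length of the walk, so that one more step changes little, is the classical Krylov--Bogolyubov device. We are not aware of an earlier proof of the theorem along these lines.

We do not revisit lower bounds, for which see \cite{LM19,DL21} and, for the limitations of this type of estimator in $\ell_p$ norms, Aden-Ali et al.\ \cite{ACHLZ26}.

\section{A uniform median-of-means bound}\label{sec:uniform}

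Throughout this section $V,V_1,\ldots,V_n$ are independent, identically distributed, integrable random vectors in $\R^d$ with mean zero. Later they will be the centred block averages. Set
\[
a=\frac1n\,\E\|V_1+\cdots+V_n\|+\sup_{x^*\in\Bd}\E|x^*(V)|.
\]

\begin{theorem}\label{thm:uniform}
Let $u\ge1$. With probability at least $1-3^nu^{-n/5}$, every $x^*\in\Bd$ satisfies
\[
\bigl|\{j:\ x^*(V_j)>(u+20)a\}\bigr|<\frac n4.
\]
\end{theorem}

We may assume $a>0$, since otherwise $V=0$ almost surely. Adding $V$ to a point may increase its norm by much more than $a$. The first step is to replace the norm by a function for which this rarely happens. Let $U_k=V_1+\cdots+V_k$, with $U_0=0$, and define the deterministic function
\[
\varphi(x)=\frac1n\sum_{k=0}^{n-1}\E\|x+U_k\|,\qquad x\in\R^d.
\]

\begin{lemma}\label{lem:phi}
For every $x\in\R^d$ and $u\ge1$,
\begin{enumerate}
\item[(i)] $\varphi(x)\ge\|x\|$ and $\varphi(0)\le na$;
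\item[(ii)] $\PROB\bigl(\varphi(x+V)-\varphi(x)>ua\bigr)\le1/u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Jensen's inequality, adding an independent centred vector cannot decrease the expected norm. Thus $\E\|x+U_k\|\ge\|x\|$ and $\E\|U_k\|\le\E\|U_n\|\le na$, which gives (i).

For (ii), write $\Delta=\varphi(x+V)-\varphi(x)$. Since $U_k+V$ has the law of $U_{k+1}$, the sum telescopes:
\[
\E\Delta=\frac1n\bigl(\E\|x+U_n\|-\|x\|\bigr)\le\frac1n\,\E\|U_n\|.
\]
Being an average of translates of the norm, $\varphi$ is convex and $1$-Lipschitz. So it has a subgradient $g$ at $x$, and
\[
g(v)\le\varphi(x+v)-\varphi(x)\le\|v\|\qquad\text{for all }v\in\R^d.
\]
It follows that $g\in\Bd$ and that $\Delta+|g(V)|\ge0$. This nonnegative variable dominates $\Delta$ and has mean at most $a$, so Markov's inequality gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Write $V_J=\sum_{j\in J}V_j$. For disjoint sets $J,L\subset\{1,\ldots,n\}$ with $|L|\ge n/5$, consider the event
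\[
A_{J,L}=\bigl\{\varphi(V_J+V_j)-\varphi(V_J)>ua\ \text{ for all }j\in L\bigr\}.
\]
Conditionally on $V_J$, the vectors $(V_j)_{j\in L}$ are independent copies of $V$. Hence Lemma~\ref{lem:phi}(ii) gives $\PROB(A_{J,L})\le u^{-n/5}$. There are at most $3^n$ pairs $(J,L)$, so it suffices to show that some $A_{J,L}$ occurs whenever the conclusion of the theorem fails.

Suppose that, for some $x^*\in\Bd$, the set $I=\{j:x^*(V_j)>(u+20)a\}$ has at least $n/4$ elements. Let $J$ be a maximal subset of $I$ satisfying
\[
\varphi(V_J)\le na+ua|J|.
\]
Such a set exists because the empty set qualifies, by Lemma~\ref{lem:phi}(i). Then
\[
(u+20)a|J|\le x^*(V_J)\le\|V_J\|\le\varphi(V_J)\le na+ua|J|.
\]
Thus $|J|\le n/20$, and $L=I\setminus J$ has at least $n/4-n/20=n/5$ elements. By maximality, every $j\in L$ satisfies
\[
\varphi(V_J+V_j)>na+ua(|J|+1)\ge\varphi(V_J)+ua.
\]
Hence $A_{J,L}$ occurs.
\end{proof}

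\section{Mean estimation in a general norm}\label{sec:norm}

It remains to bound $a$ for the block averages, and then to intersect two majorities as in \cite{LM19}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V_j=Z_j-\mu$. For $x^*\in\Bd$, the centred variable $x^*(V_1)$ has variance at most $R^2/m$, so
\begin{equation}\label{eq:weak}
\E|x^*(V_1)|\le\frac{R}{\sqrt m}=R\sqrt{\frac{\log(2/\delta)}{N}}.
\end{equation}
Next, $n^{-1}\sum_jV_j=N^{-1}\sum_i(X_i-\mu)$. Let $(X_i')$ be an independent copy of the sample. Jensen's inequality, the symmetry of $X_i-X_i'$ and the triangle inequality give
\begin{equation}\label{eq:strong}
\E\Bigl\|\sum_{i=1}^N(X_i-\mu)\Bigr\|
\le\E\Bigl\|\sum_{i=1}^N(X_i-X_i')\Bigr\|
=\E\Bigl\|\sum_{i=1}^N\eps_i(X_i-X_i')\Bigr\|
\le2\sqrt N\,\E\|Y_N\|.
\end{equation}
By \eqref{eq:weak} and \eqref{eq:strong}, $a\le2r/c_0$.

Apply Theorem~\ref{thm:uniform} with $u=9^5=59049$. Then $(u+20)a\le r$, and the exceptional probability is at most $3^{-n}\le e^{-n}=\delta/2$. Outside the exceptional event, using the conclusion for both $x^*$ and $-x^*$, every $x^*\in\Bd$ satisfies
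\begin{equation}\label{eq:majority}
|x^*(Z_j)-x^*(\mu)|\le r\quad\text{for more than $n/2$ indices $j$.}
\end{equation}
In particular, $\mu\in\Sl(\epsilon)$ for all $\epsilon\ge r$.

Now let $y\in\Sl(\epsilon)$. A linear function on the compact convex set $\Bd$ attains its maximum at an extreme point, so $\|y-\mu\|=x^*(y-\mu)$ for some extreme point $x^*$. The majority in \eqref{eq:majority} and the majority in the definition of $\Sl(\epsilon)$ have an index $j$ in common. For that index,
\[
\|y-\mu\|=x^*(y-Z_j)+x^*(Z_j-\mu)\le\epsilon+r.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:round}
For arbitrary $\delta\in(0,1)$ and $N\ge\log(2/\delta)$, take $n=\lceil\log(2/\delta)\rceil$ and $m=\lfloor N/n\rfloor$, and discard the unused observations. Then $mn\ge N/2$ and $n\le2\log(2/\delta)$. By Jensen's inequality, discarding summands does not increase the left side of \eqref{eq:strong}. The bounds on the two terms of $a$ therefore at most double, and Theorem~\ref{thm:main} holds with $2c_0$ in place of $c_0$.
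\end{remark}

\end{document}
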